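\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{wang}{Wang's Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Stability and instability of least energy flows]{Stability without isolatedness, and instability in the energy norm, of 2D Euler flows related to the Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Euler flows generated by least energy solutions of the Lane-Emden equation in a smooth, bounded, simply-connected planar domain. We prove that each of them is nonlinearly stable in the $L^s$ norm of the vorticity, $1<s<+\infty$, with no assumption of uniqueness or isolatedness, for all exponents $p>1$ outside a finite set of rational numbers. We also show that stability in the energy norm is false unless the perturbation class is restricted: in a disk it fails for every $p\geq1$, even for perturbations with arbitrarily small bounded vorticity. The proofs rest on a rigidity theorem for equimeasurable solutions and on the construction of Euler flows that mix towards a prescribed vortex.
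\end{abstract}

\maketitle

\section{Introduction}

\subsection{2D Euler equation and conserved quantities}
Throughout the paper $D\subset\mathbb R^2$ is smooth, bounded and simply-connected, and $\G$ is the inverse of $-\Delta$ with zero Dirichlet data. Write $\nabla^\perp=(\partial_{x_2},-\partial_{x_1})$ and $\{f,g\}=\nabla^\perp f\cdot\nabla g$. The vorticity of an ideal fluid in $D$ obeys
\begin{equation}\label{ve}
\partial_t\omega+\{\G\omega,\omega\}=0.
\end{equation}
By Yudovich's theorem \cite{Y,B}, each $\omega_0\in L^\infty(D)$ generates a unique bounded weak solution, which belongs to $C(\mathbb R;L^s(D))$ for every finite $s$. It remains in the class $\mathcal R_{\omega_0}$ of functions equimeasurable with $\omega_0$, and it conserves the energy norm $\|\omega\|_E=\|\nabla\G\omega\|_{L^2(D)}$.

\subsection{Steady solutions and stability}
A set $\mathcal M$ of steady solutions is \emph{orbitally stable} in a given norm, with respect to initial perturbations in $\mathcal P\subset L^\infty(D)$, if $\sup_{t>0}\operatorname{dist}(\omega(t),\mathcal M)\to0$ as $\operatorname{dist}(\omega_0,\mathcal M)\to0$ with $\omega_0\in\mathcal P$. A steady solution $\tilde\omega$ is \emph{stable} if this holds for $\mathcal M=\{\tilde\omega\}$.

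In norms of the vorticity, the basic criteria are those of Arnol'd \cite{A} and Burton \cite{B}. The latter applies to energy maximizers that are isolated in their rearrangement class. Much less is known in the energy norm. Z. Lin \cite{LZ} gave an example of linear instability. Shnirelman \cite{S} expected instability even of flows that are stable in Arnol'd's sense, and addressed a weaker problem in which a small external force is allowed.

\subsection{Lane-Emden equation and least energy solutions}
For $p>1$ consider
\begin{equation}\label{le}
-\Delta u=|u|^{p-1}u\ \text{ in }D,\qquad u=0\ \text{ on }\partial D.
\end{equation}
A \emph{least energy solution} is a solution that minimizes $\|\nabla\varphi\|_{L^2}/\|\varphi\|_{L^{p+1}}$ over $H^1_0(D)\setminus\{0\}$. Equivalently, it has the smallest Dirichlet integral among nontrivial solutions. Such solutions have one sign. Let $\mathcal L_p^+$ be the set of positive ones, and let $\mathcal W_p=\{\pm u^p\mid u\in\mathcal L_p^+\}$. The elements of $\mathcal W_p$ are steady solutions of \eqref{ve} with a common $L^{1+1/p}$ norm. Denote by $\mathcal S_p$ the closed ball of $L^{1+1/p}(D)$ centered at $0$ with this radius. Our starting point is the following result of G. Wang \cite{W}.

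\begin{wang}
Let $p>1$ and $s\in(1,+\infty)$.
\begin{itemize}
\item[(i)] $\mathcal W_p$ is compact in $L^s(D)$, and orbitally stable in the $L^s$ norm with respect to initial perturbations in $L^\infty(D)$.
\item[(ii)] $\mathcal W_p$ is orbitally stable in the energy norm with respect to initial perturbations in $\mathcal S_p\cap L^\infty(D)$.
\item[(iii)] Every isolated point of $\mathcal W_p$ is stable in both senses.
\end{itemize}
\end{wang}

The hypothesis in (iii) is known to hold when $D$ is convex \cite{LCS}, and when $p$ is close to $1$ \cite{Da}. In convex domains, uniqueness among all positive solutions has recently been obtained \cite{BCDT,CLPZZ}. We know of no result giving isolatedness for general $D$ and $p$. This leaves two questions. Is each element of $\mathcal W_p$ stable? Can $\mathcal S_p$ be removed from (ii)?

\subsection{Main results}
Our first theorem dispenses with isolatedness.

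\begin{theorem}\label{thm1}
There is a finite set $\mathcal E(D)$ of rational numbers with the following property. If $p\in(1,+\infty)\setminus\mathcal E(D)$, in particular if $p$ is irrational, then every $\tilde\omega\in\mathcal W_p$ is stable in the $L^s$ norm with respect to initial perturbations in $L^\infty(D)$, for every $s\in(1,+\infty)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $p$, $s$ and $\tilde\omega$ be as in Theorem \ref{thm1}. For every $\varepsilon>0$ there is $\delta>0$ such that, if $\omega_0\in L^\infty(D)$ satisfies
\[
\|\omega_0-\tilde\omega\|_E<\delta,\qquad \|\omega_0\|_{L^s}<\|\tilde\omega\|_{L^s}+\delta,
\]
then $\|\omega(t)-\tilde\omega\|_E<\varepsilon$ for all $t>0$. In particular, $\tilde\omega$ is stable in the energy norm with respect to initial perturbations in $\mathcal S_p\cap L^\infty(D)$.
\end{theorem}

The second question has a negative answer. In a disk, $\mathcal W_p=\{\pm\tilde\omega\}$ with $\tilde\omega$ positive and radial. For $p=1$, let $\tilde\omega$ be a positive first Dirichlet eigenfunction and put $\mathcal W_1=\{\pm\tilde\omega\}$.

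\begin{theorem}\label{thm3}
Let $D$ be the unit disk, $p\geq1$ and $\eta>0$. There are $\varepsilon_0>0$, solutions $\omega^n$ of \eqref{ve} and times $\tau_n>0$ such that
\[
\|\omega^n(0)-\tilde\omega\|_{L^\infty}\leq\eta,\qquad
\|\omega^n(0)-\tilde\omega\|_E\to0,\qquad
\min_{w\in\mathcal W_p}\|\omega^n(\tau_n)-w\|_E\geq\varepsilon_0.
\]
\end{theorem}

Hence the radius of $\mathcal S_p$ in Wang's theorem is optimal: (ii) becomes false for any larger ball. The case $p=1$ answers, for the disk, the question on first eigenfunctions raised in the last remark of \cite{W}.

\begin{remark}
We do not know whether $\mathcal E(D)$ can always be taken empty, and we claim nothing new for exponents in this set. Theorem \ref{thm3} is proved only for the disk.
\end{remark}

For Theorem \ref{thm1} we show that $\mathcal W_p$ meets each rearrangement class in a finite set. The passage from such a statement to stability follows Burton \cite{B}, and has been used for explicit eigenstates, for instance in \cite{WZ}. The new point is that, for irrational $p$, the distribution function of a solution determines enough boundary integrals to exclude any arc of equimeasurable least energy solutions.

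Theorem \ref{thm3} exploits Orr's mixing mechanism. The nonlinear inviscid damping theorems \cite{BM,IJ1,IJ2,MZ} give, by time reversal, instability of their limiting flows in the energy norm. However, those limits are not prescribed, and the theorems do not cover the vortices considered here. We therefore prescribe the state at $t=+\infty$, as Caglioti and Maffei \cite{CM} did for the Vlasov-Poisson system. We also use approximate solutions of high order, as in Grenier \cite{Gr}, and a commuting vector field, as in \cite{WZZ}.

Section 2 contains the rigidity theorem, and Section 3 the proofs of Theorems \ref{thm1} and \ref{thm2}. Section 4 constructs approximate solutions in the disk, and Section 5 deduces Theorem \ref{thm3}.

\section{Rigidity of equimeasurable least energy solutions}

In this section $s$ denotes arc length on $\partial D$ and $\kappa$ the curvature. For a positive solution $u$ of \eqref{le}, put $q_u=-\partial_\nu u>0$. Our goal is the following proposition.

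\begin{proposition}\label{rigid}
If $p>1$ is irrational, there is no injective path $[0,1]\ni\tau\mapsto u_\tau\in\mathcal L_p^+$, continuous in $C^1(\bar D)$, whose members are all equimeasurable.
\end{proposition}

We need two lemmas. The first is a nodal argument in the spirit of \cite{LCS}.

\begin{lemma}\label{two}
If $u,v\in\mathcal L_p^+$ are distinct, then $q_u-q_v$ has at most two zeros.
\end{lemma}

\begin{proof}
By minimality, the form $\int_D|\nabla\varphi|^2-pu^{p-1}\varphi^2$ is nonnegative on the hyperplane $\int_Du^p\varphi=0$ of $H^1_0(D)$. If $O$ is a component of $\{u>v\}$ and $\varphi=(u-v)1_O$, then
\[
\int_D|\nabla\varphi|^2=\int_O(u^p-v^p)(u-v)<\int_Dpu^{p-1}\varphi^2.
\]
So $\{u>v\}$ has at most one component, and by symmetry so does $\{u<v\}$.

The function $w=u-v$ satisfies $|\Delta w|\leq C|w|$. At a zero of $q_u-q_v$, flatten the boundary conformally and extend $w$ by odd reflection. By unique continuation and the Hartman-Wintner theorem \cite{HW}, $w=c\operatorname{Im}z^m+o(|z|^m)$ with $c\neq0$ and $m\geq2$. The point is therefore the endpoint of an arc in each of the three disjoint connected open sets $\{w>0\}$, $\{w<0\}$ and $\mathbb R^2\setminus\bar D$. Three such points would produce a planar embedding of $K_{3,3}$.
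\end{proof}

\begin{lemma}\label{moments}
Let $p>1$ be irrational and let $u$ be a positive solution of \eqref{le}. Then $q=q_u$ is smooth, and for every bounded Borel function $H$ the integrals
\[
\int_{\partial D}H(q)\,ds,\qquad\int_{\partial D}\kappa H(q)\,ds
\]
are determined by $p$ and the distribution function of $u$.
\end{lemma}

\begin{proof}
Let $y$ be the distance to $\partial D$. Near the boundary the area element is $(1-\kappa y)\,ds\,dy$, and
\begin{equation}\label{normal}
u_{yy}=\frac{\kappa u_y}{1-\kappa y}-u^p-\frac1{1-\kappa y}\partial_s\Big(\frac{u_s}{1-\kappa y}\Big).
\end{equation}
Fix $0<\alpha<\min(1,p-1)$. We claim that $\partial_s^mu\in C^{3,\alpha}$ up to the boundary for every $m$. Indeed, if this holds for all orders below $m$, then $\partial_s^mu\in C^{2,\alpha}$. Now $\partial_s^m(u^p)$ is $u^p$ times a polynomial in the quotients $\partial_s^iu/u\in C^{1,\alpha}$, $i\leq m$, and $[\partial_s^m,\Delta]u\in C^{1,\alpha}$. Schauder theory completes the induction.

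Put $a=p+1$. Let $\mathcal A$ be the class of functions with an asymptotic expansion $\sum_{j,k\geq0}f_{jk}(s)y^{j+ka}$ as $y\to0$, uniformly in $s$. Suppose that $u_y$ has such an expansion with remainder $O(y^L)$, which can be differentiated any number of times in $s$. Insert it in \eqref{normal}, write $u^p=y^{a-1}(u/y)^p$, and integrate. This gives an expansion of the same kind with remainder $O(y^{L+1})$. Starting from $u_y=q+O(y)$, we find that $u_y$ and $u/y$ belong to $\mathcal A$, and that the last term of \eqref{normal} belongs to $y\mathcal A$.

Let $y=Y(s,t)$ solve $u(s,y)=t$ for small $t$, and set $P(s,t)=u_y(s,Y)^2$. Inversion and substitution of the expansions give $Y\in t\mathcal A$ and $P\in\mathcal A$, now in the variable $t$. Moreover $Y_t=P^{-1/2}$ and $P_t=2u_{yy}$. With $P_0=q^2-2t^a/a$, equation \eqref{normal} yields, modulo $t^2\mathcal A$,
\[
P\equiv P_0+2\kappa\int_0^tP_0^{1/2},\qquad Y\equiv\int_0^tP_0^{-1/2}.
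\]
Consequently, with $z=2t^a/(aq^2)$ and again modulo $t^2\mathcal A$,
\[
\frac d{dt}|\{u<t\}|=\int_{\partial D}(1-\kappa Y)P^{-1/2}ds
\equiv\int_{\partial D}\Big(\frac{(1-z)^{-1/2}}q-\frac{\kappa t}{q^2}\Phi(z)\Big)ds,
\]
where
\[
\Phi(z)=\int_0^1\Big(\frac{(1-z\xi^a)^{1/2}}{(1-z)^{3/2}}+\frac{(1-z\xi^a)^{-1/2}}{(1-z)^{1/2}}\Big)d\xi.
\]
The logarithm of each fraction has positive Taylor coefficients in all degrees $\geq1$. So all Taylor coefficients of $\Phi$ are positive.

Since $a$ is irrational, the exponents $j+ka$ are pairwise distinct. The coefficients of $t^{ka}$ and $t^{1+ka}$ are thus nonzero multiples, depending only on $p$ and $k$, of $\int q^{-1-2k}ds$ and $\int\kappa q^{-2-2k}ds$. By the Weierstrass theorem, these moments determine the images under $q$ of the measures $ds$ and $\kappa\,ds$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Suppose that such a path exists, and write $q_\tau=q_{u_\tau}$. By Schauder theory $q_\tau$ is continuous in $\tau$ with values in $C^1(\partial D)$. By Lemma \ref{moments} the $q_\tau$ are equimeasurable. A number $c$ is a critical value of $q_\tau$ exactly when $\epsilon^{-1}|\{|q_\tau-c|<\epsilon\}|$ is unbounded as $\epsilon\to0$. Thus all $q_\tau$ have the same range and the same set $\mathcal C$ of critical values. This set is compact and, by Sard's theorem, null.

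We first show that $q_\tau$ takes each value $c\notin\mathcal C$ of its range exactly twice. Otherwise $\{q_\tau\neq c\}$ consists of at least four open arcs. Consider one on which $q_\tau>c$. For $\tau'$ near $\tau$, the maximum of $q_{\tau'}$ over the closure of this arc is attained in its interior. This maximum lies in $\mathcal C$ and is continuous in $\tau'$, hence constant. Comparing $q_\tau$ and $q_{\tau'}$ at their maximum points, we find a zero of $q_\tau-q_{\tau'}$ in the arc. On arcs where $q_\tau<c$ we use minima. This gives four zeros, contrary to Lemma \ref{two}.

For such $c$ we therefore have $\{q_\tau>c\}=(e(\tau,c),e(\tau,c)+\ell(c))$, with $e$ and $\ell$ continuous in a lifted arc length coordinate. By Lemma \ref{moments}, neither the length $\ell(c)$ of this arc nor its total curvature $m(c)$ depends on $\tau$.

Take $s_0$ with $q_0(s_0)\neq q_1(s_0)$, say $q_0(s_0)>q_1(s_0)$, and choose $c_0\notin\mathcal C$ strictly between these values. As $\tau$ runs from $0$ to $1$, one endpoint of $\{q_\tau>c_0\}$ passes strictly across $s_0$. Say it is the left one, the other case being symmetric. Then for all $(s,c)$ near $(s_0,c_0)$ there is $\tau$ with $e(\tau,c)=s$, so that
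\[
\int_s^{s+\ell(c)}\kappa=m(c).
\]
Differentiation in $s$ gives $\kappa(s+\ell(c))=\kappa(s)$. As $\ell$ is continuous and strictly decreasing, $\kappa$ is constant near $s_0+\ell(c_0)$, and hence near $s_0$.

By Lemma \ref{two} this applies to all but two points $s_0$. So $\kappa$ is constant and $D$ is a disk. But then $\mathcal L_p^+$ is a single point \cite{LCS}, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Let $\mathcal E(D)$ be the set of $p>1$ for which $\mathcal L_p^+$ contains infinitely many mutually equimeasurable functions. To study it we use an analytic reduction.

Let $d$ be the distance to $\partial D$. Let $\mathcal U$ be the open cone of functions with $\inf u/d>0$, in the space of $C^1(\bar D)$ functions vanishing on $\partial D$. Writing $u^p=d^p\exp(p\log(u/d))$, we see that $\mathcal F(p,u)=u-\G(u^p)$ is real analytic on $(1,+\infty)\times\mathcal U$. Its derivative in $u$ is a compact perturbation of the identity. By the Lyapunov-Schmidt method, $\mathcal F^{-1}(0)$ is locally the image, under an analytic embedding, of an analytic subset of a finite-dimensional ball.

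For a compact interval $\mathcal I\subset(1,+\infty)$, the set
\[
\Sigma_{\mathcal I}=\{(p,u)\mid p\in\mathcal I,\ u\in\mathcal L_p^+\}
\]
is compact in $\mathbb R\times\mathcal U$. This follows from the continuity in $p$ of the best Sobolev constant, elliptic estimates and Hopf's lemma.

\begin{lemma}\label{large}
$\mathcal L_p^+$ is finite for all sufficiently large $p$.
\end{lemma}

\begin{proof}
Let $\mathsf G$ and $\mathsf R$ be the Green and Robin functions of $D$. We use the following results of \cite{RW} and \cite[Theorems 1.1, 1.2 and Section 2]{DGIP}. If $p_n\to+\infty$ and $u_n\in\mathcal L_{p_n}^+$, then along a subsequence there are a critical point $y$ of $\mathsf R$ and a vector $a\neq0$ such that:
\begin{itemize}
\item the Dirichlet problem $-\Delta v=\lambda p_nu_n^{p_n-1}v$ has at most two eigenvalues $\lambda\leq1$, counted with multiplicity, the first being $1/p_n$;
\item $p_nu_n\to8\pi\sqrt e\,\mathsf G(\cdot,y)$, and suitably normalized second eigenfunctions converge to $a\cdot\nabla_y\mathsf G(\cdot,y)$, both in $C^1_{\rm loc}(\bar D\setminus\{y\})$.
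\end{itemize}

The function $\mathsf R$ is analytic, satisfies $\Delta\mathsf R>0$, and has no critical points near $\partial D$. Its Hessian never vanishes, so its critical set consists of finitely many points and closed analytic curves. A closed curve would enclose a region of $D$ on which $\int\Delta\mathsf R=0$. Hence the critical set is finite. At each degenerate critical point $y$, the kernel of $D^2\mathsf R(y)$ is a line $\mathbb Ra_y$. Fix a noncritical point $x_0\in D$ with $a_y\cdot\nabla_y\mathsf G(x_0,y)\neq0$ for all such $y$.

Suppose that $\mathcal L_{p_n}^+$ is infinite for a sequence $p_n\to+\infty$. For large $n$, the linearized operator at each of its elements has a kernel of dimension at most one. Near a nonisolated element, the reduced equation is one analytic equation in one variable, and so vanishes identically. The nearby solutions thus form a regular arc, along which the energy is constant. It follows that the nonisolated elements form a nonempty compact one-dimensional manifold without boundary.

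Let $u_n$ maximize $u(x_0)$ on this manifold. A nonzero tangent vector $v_n$ at $u_n$ is a second eigenfunction, with eigenvalue $1$, and $v_n(x_0)=0$. Green's formula for $v_n$ and $\nabla u_n$ gives $\int_{\partial D}\partial_\nu u_n\,\partial_\nu v_n\,\nu=0$. Pass to the limit and use Hadamard's formula $\nabla\mathsf R(y)=\int_{\partial D}(\partial_\nu\mathsf G(\cdot,y))^2\nu$. We obtain $D^2\mathsf R(y)a=0$ and $a\cdot\nabla_y\mathsf G(x_0,y)=0$, contrary to the choice of $x_0$.
\end{proof}

\begin{proposition}\label{finite}
$\mathcal E(D)$ is a finite set of rational numbers.
\end{proposition}

\begin{proof}
By Lemma \ref{large} and uniqueness for $p$ near $1$ \cite{Da}, $\mathcal E(D)$ lies in a compact interval $\mathcal I\subset(1,+\infty)$. Cover $\Sigma_{\mathcal I}$ by finitely many of the charts above, each restricted to a smaller closed ball. We work in the o-minimal structure $\mathbb R_{\rm an}$ of globally subanalytic sets \cite{DM}.

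In these charts $\Sigma_{\mathcal I}$ is definable, since it consists of the solutions that minimize the analytic function $\int_D|\nabla u|^2$ among those with the same $p\in\mathcal I$. Two solutions $u,v$ are equimeasurable if and only if $\int_Du^k=\int_Dv^k$ for all $k\in\mathbb N$. On a product of two closed charts these analytic equations are equivalent to finitely many of them, by the Noetherian property. Equimeasurability is therefore a definable relation, and $\mathcal E(D)$ is definable.

An infinite definable set contains an arc. So Proposition \ref{rigid} shows that $\mathcal E(D)$ contains no irrational number. Being a finite union of points and intervals, it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $p\notin\mathcal E(D)$ the set $\mathcal W_p\cap\mathcal R_{\tilde\omega}$ is finite. Suppose that $\tilde\omega$ is not stable. By continuity in time, for every sufficiently small $\varepsilon>0$ there are solutions $\omega^n$ and times $t_n$ with $\omega^n(0)\to\tilde\omega$ in $L^s$ and $\|\omega^n(t_n)-\tilde\omega\|_{L^s}=\varepsilon$. By part (i) of Wang's theorem, a subsequence of $\omega^n(t_n)$ converges in $L^s$ to some $w\in\mathcal W_p$. Since $\omega^n(t_n)\in\mathcal R_{\omega^n(0)}$, we have $w\in\mathcal R_{\tilde\omega}$. Thus $\mathcal W_p\cap\mathcal R_{\tilde\omega}$ has a point at every small distance $\varepsilon$ from $\tilde\omega$, which is impossible.
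\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\omega_0^n$ satisfies the two hypotheses with $\delta=1/n$, then $\omega_0^n\rightharpoonup\tilde\omega$ in $L^s$ and $\limsup\|\omega_0^n\|_{L^s}\leq\|\tilde\omega\|_{L^s}$. By uniform convexity the convergence is strong. Now apply Theorem \ref{thm1} and the inequality $\|\cdot\|_E\leq C\|\cdot\|_{L^s}$. For the last assertion take $s=1+1/p$.
\end{proof}

\section{Approximate solutions in the disk}

From now on $D$ is the unit disk, with polar coordinates $(r,\theta)$, and $\{f,g\}=r^{-1}(f_\theta g_r-f_rg_\theta)$. The function $u=\G\tilde\omega$ is radial and decreasing, and $\tilde\omega$ is a positive multiple of $u^p$. Put
\[
\Omega=-u'/r,\qquad B=\tilde\omega'/r,\qquad\beta=r(1-r),\qquad z=\log\frac r{1-r},
\]
so that $\partial_z=\beta\partial_r$. Then $\Omega\in C^2(\bar D)$ and $B\leq0$. Also $\Omega'<0$ on $(0,1)$, because $\Omega(r)=\int_0^1\tilde\omega(r\xi)\xi\,d\xi$.

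As functions of $z$, both $\Omega$ and $B$ are bounded and holomorphic in a strip around $\mathbb R$. Near $r=0$ this holds because $u$ is analytic in $r^2$. Near $r=1$ it follows from Cauchy's existence theorem for the equation satisfied by $\zeta\mapsto u(r+(1-r)\zeta)/(1-r)$, whose data at $\zeta=0$ stay in a compact subset of $(0,+\infty)\times\mathbb R$.

The function $\tilde\omega+w$ solves \eqref{ve} if and only if
\[
\mathcal N(w):=D_tw+B\partial_\theta\G w+\{\G w,w\}=0,\qquad D_t=\partial_t+\Omega\partial_\theta.
\]
We fix the parameters
\[
A=1+\Big(1+\sup_{(0,1)}|\beta\Omega'|\Big)\Big(1+\sup_{[1/8,7/8]}|\beta\Omega'|^{-1}\Big),\qquad\delta=\frac1{100(A+10)},
\]
and $b=1-\delta/2$, $\sigma=1+\delta/2$. Note that $\sigma b<1$. ``Gevrey'' means Gevrey of order $\sigma$, and constants $C$ depend only on $p$ and $\eta$. All functions are $2\pi/3$-periodic in $\theta$. We write $J$ both for $[1/3,2/3]$ and for the corresponding annulus.

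We first construct an approximate solution with error $e^{-t^b}$. This is not enough, since the energy estimate for \eqref{ve} loses a factor $e^{Ct}$. We then show that, for sources with controlled derivatives, the linearized equation loses only a subexponential factor. This allows us to reduce the error further.

\subsection{A formal solution}
In the coordinates $(r,\alpha)$, with $\alpha=\theta-t\Omega(r)$, the operator $D_t$ becomes $\partial_t$ and the bracket keeps its form. The radial derivative at fixed $\alpha$ is $\Gamma=\partial_r+t\Omega'\partial_\theta$.

\begin{lemma}\label{formal}
For large $t$ there is a smooth real function $\psi^a$, independent of $x$ for $r\leq1/3$ and zero for $r\geq2/3$, such that $w^a=-\Delta\psi^a$ and $F=\mathcal N(w^a)$ satisfy
\begin{equation}\label{gev}
t^2|\Gamma^m\partial_\theta^l\psi^a|+|\Gamma^m\partial_\theta^lw^a|+e^{t^b}|\Gamma^m\partial_\theta^lF|\leq C^{m+l+1}(m+l)!^\sigma
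\end{equation}
for all $m,l\geq0$. Moreover $\|w^a\|_{L^\infty}\leq\eta/2$ and $t\|w^a\|_E\to c_0>0$.
\end{lemma}

\begin{proof}
In this proof $\partial_r$ is taken at fixed $\alpha$. Let $\langle f\rangle$ be the mean in $\alpha$, and let $f^\sharp=f-\langle f\rangle$. We seek formal series
\[
\psi=\sum_{n\geq0}t^{-n-2}\psi_n,\quad\psi_n=g_n(r,\alpha)-\int_r^1V_n,\quad\langle g_n\rangle=0,\qquad w=-\Delta\psi=\sum_{n\geq0}t^{-n}f_n.
\]
Terms with negative indices are zero. With $\Delta_0=\partial_r^2+r^{-1}\partial_r+r^{-2}\partial_\alpha^2$, the relation $w=-\Delta\psi$ reads
\begin{align}
\Omega'^2\partial_\alpha^2g_n&=-f_n^\sharp+(2\Omega'\partial_r+\Omega''+\Omega'/r)\partial_\alpha g_{n-1}-\Delta_0g_{n-2},\label{r1}\\
\langle f_n\rangle&=-r^{-1}(rV_{n-2})'.\label{r2}
\end{align}
The mean of the equation $\mathcal N(w)=0$ follows from
\[
r^2\partial_t\partial_r\langle\psi\rangle=-\partial_r\big(r\langle\psi_\alpha(\psi_r-t\Omega'\psi_\alpha)\rangle\big).
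\]
This identity and the oscillating part of $\mathcal N(w)=0$ read
\begin{align}
(n+2)r^2V_n&=\partial_r\Big(r\sum_{i+j=n-1}\langle\partial_\alpha g_i\,\partial_rg_j\rangle-r\Omega'\sum_{i+j=n}\langle\partial_\alpha g_i\,\partial_\alpha g_j\rangle\Big),\label{r3}\\
(n+1)f_{n+1}^\sharp&=B\partial_\alpha g_n+\frac1r\sum_{i+j=n}\big(\partial_\alpha g_i\,\partial_rf_j-(\partial_rg_i+V_i)\partial_\alpha f_j\big)^\sharp.\label{r4}
\end{align}
Take $f_0=f(r)\cos3\alpha$, where $f\not\equiv0$ is Gevrey, supported in $J$, and $|f|\leq\eta/4$. Then \eqref{r1}--\eqref{r4} determine $g_n$, $V_n$, $f_{n+1}$ successively. These functions are supported in $J$, and $f_n,g_n$ are trigonometric polynomials in $\alpha$ of degree at most $3(n+1)$.

For $h=\sum_kh_k(r)e^{ik\alpha}$ and a large fixed $L$, define
\[
[h]_n=\sup_{m\geq0}\frac{(m+1)^2}{L^m(m+n)!^\sigma}\sum_k\sup_J|h_k^{(m)}|.
\]
Then $[h]_{n+1}\leq[h]_n$ and $[\partial_rh]_{n+1}\leq L[h]_n$. Since $\binom ml\leq\binom{m+i+j}{l+i}$, we also have $[h\tilde h]_{i+j}\leq C[h]_i[\tilde h]_j$. Put $a_n=[f_n]_n+[\partial_\alpha^2g_n]_n$. By \eqref{r3}, $[V_n]_{n+1}\leq C\sum_{i+j\leq n}a_ia_j$. In \eqref{r4} the factor $n+1$ absorbs the derivative $\partial_\alpha$ falling on $f_j$. Hence
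\[
a_{n+1}\leq C\sum_{l=1}^3\ \sum_{i_1+\dots+i_l\leq n}a_{i_1}\cdots a_{i_l}.
\]
The series $\sum a_nx^n$ is thus majorized by the solution, analytic at $x=0$, of $Y=a_0+Cx(1-x)^{-1}(Y+Y^2+Y^3)$. So $a_n\leq C^{n+1}$, and
\[
|\partial_r^m\partial_\alpha^l\psi_n|\leq C^{m+l+n+1}(m+l)!^\sigma n!^\sigma.
\]

Let $\vartheta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty)$. Set
\[
\psi^a=\sum_n\vartheta\big(t^b/(n+1)\big)t^{-n-2}\psi_n.
\]
Only indices $n<t^b$ occur, and for these $C^nn!^\sigma t^{-n}\leq(Ct^{\sigma b-1})^n$. This proves the first two bounds in \eqref{gev}. In $F$, all terms of total index below $t^b/2-C$ cancel. There remain $O(t^2)$ terms, each of Gevrey norm at most $t^C(Ct^{\sigma b-1})^{t^b/2-C}$. This proves the third bound. Finally $w^a=f_0+O(t^{-1})$ and $|\nabla\psi^a|=t^{-1}|\Omega'\partial_\alpha g_0|+O(t^{-2})$.
\end{proof}

In particular $\psi^a=\G w^a$, and $t|\nabla\psi^a|+|\nabla^2\psi^a|\leq C$.

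\subsection{Norms and vector fields}
Functions may now be complex valued. Let $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_2$ be the $L^2$ norms for the measures $dz\,d\theta$, $r^{-1}dr\,d\theta$ and $dx$. Thus $\|\cdot\|_2\leq\|\cdot\|_*\leq\|\cdot\|$.

\begin{lemma}\label{ell}
If $\phi=\G\rho$, then
\begin{gather}
\|\phi_{rr}\|_*+\|\phi_r/r\|_*+\|\phi_{\theta\theta}/r^2\|_*\leq C\|\rho\|_*,\label{e1}\\
\|\{\phi,\tilde\rho\}\|\leq C(\|\rho\|_*+\|\rho_{\theta\theta}\|_*)(\|\partial_z\tilde\rho\|+\|\partial_\theta\tilde\rho\|),\label{e2}\\
\|\rho\|_{L^\infty}+\|\nabla^2\phi\|_{L^\infty}\leq C(\|\rho\|+\|\partial_z^2\rho\|+\|\partial_\theta^2\rho\|),\label{e3}\\
\|\phi_\theta\|\leq C\|\phi\|_2^{1/4}\|\rho\|_2^{3/4}\leq C\|\rho\|_2.\label{e4}
\end{gather}
\end{lemma}

\begin{proof}
By periodicity, only the Fourier modes $k=0$ and $|k|\geq3$ occur. The explicit Green kernels give
\[
\frac{k^2|\phi_k|}{r^2}+\frac{|k||\phi_k'|}r\leq C|k|\int_0^1\min\Big(\frac r\xi,\frac\xi r\Big)^{|k|-2}|\rho_k|\frac{d\xi}\xi,\qquad
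\frac{|\phi_0'|}r\leq\int_0^r\frac{\xi^2}{r^2}|\rho_0|\frac{d\xi}\xi.
\]
Young's inequality and the equation give \eqref{e1}. By the Cauchy-Schwarz inequality, the right sides are at most $C(1+|k|)^{1/2}\|\rho_k\|_*$. Summing, and using $\phi_k(1)=0$, we bound $\phi_r/r$, $\phi_{r\theta}/r$, $\phi_{\theta\theta}/r^2$ and $\phi_\theta/(r\beta)$ uniformly by $C(\|\rho\|_*+\|\rho_{\theta\theta}\|_*)$. This gives \eqref{e2}. Together with the equation and Sobolev embedding on the cylinder, it also gives \eqref{e3}. Finally, Hardy's inequality yields
\[
\|\phi_\theta\|^2\leq\|\phi_\theta/r\|_2\|\phi_\theta/\beta\|_2\leq C\|\nabla\phi\|_2\|\rho\|_2,
\]
and $\|\nabla\phi\|_2^2\leq\|\phi\|_2\|\rho\|_2$.
\end{proof}

Let $T$ be large. For the rest of this section $t\in[T^{1-\delta},T]$, and
\[
n_0=\lceil T^{3\delta}\rceil,\quad N=2\lceil T^{3/2+4\delta}\rceil,\quad H=T^{3/2+5\delta},\quad R(t)=T^{3/2+6\delta}(T/t)^A.
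\]
Then $H/R\leq T^{-\delta}$, $n_0R\leq T^{1.51}$ and $N^\sigma\log^2T=o(H)$.

Fix Gevrey cutoffs $\chi(r),h(r)$ with values in $[0,1]$. We take $\chi$ supported in $[1/8,7/8]$ and equal to $1$ on $[1/4,3/4]$, and $h$ supported in $[1/4,3/4]$ and equal to $1$ on $J$. Define
\[
Z=\frac\chi{\Omega'}\partial_r+t\partial_\theta,\qquad W=T^{-h}\partial_z.
\]
A word $I$ in the letters $Z,W,\partial_\theta$ defines an operator $X^I$ of order $|I|$. For $1\leq n\leq n_0$ and $m\leq N$, put
\[
\|\rho\|_{n,m}=\max_{|I|\leq m}(nR)^{-|I|}\|X^I\rho\|.
\]
For any operator $\mathcal O$ we have $X^I\mathcal O=\sum_{K\subset I}(\ad^K\mathcal O)X^{I\setminus K}$. Here $K$ runs over subwords and $\ad^K$ is the corresponding iterated commutator.

On $J$ we have $Z=\Gamma/\Omega'$ and $W=T^{-1}\beta(\Gamma-t\Omega'\partial_\theta)$. Hence
\begin{equation}\label{br}
\{\phi,w^a\}=c\,\phi_\theta+c'Z\phi,
\end{equation}
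where $c,c'$ are supported in $J$ and uniformly Gevrey in $(r,\alpha)$. Let $P=\{\psi^a,\cdot\}$. Induction on $|K|$ gives the identities
\begin{align}
\ad^K\Delta&=c_K^1\partial_r^2+c_K^2r^{-1}\partial_r+c_K^3r^{-2}\partial_\theta^2,\label{c1}\\
\ad^KD_t&=c_K^4T^{-h}\partial_\theta=t^{-1}c_K^4\Big(T^{-h}Z-\frac\chi{\beta\Omega'}W\Big)\qquad(K\neq\emptyset),\label{c2}\\
\ad^KP&=t^{-2}(c_K^5Z+c_K^6\partial_\theta),\label{c3}\\
X^I\{f,g\}&=\sum_{I=K\sqcup K'\sqcup K''}c_K^7\{X^{K'}f,X^{K''}g\}.\label{c4}
\end{align}
For \eqref{c1}, note that $t\partial_\theta$ commutes with all rotation invariant spatial operators. Identity \eqref{c2} starts from $[D_t,Z]=(1-\chi)T^{-h}\partial_\theta$ and $[D_t,W]=-\beta\Omega'T^{-h}\partial_\theta$. Identity \eqref{c4} comes from $X\{f,g\}=\{Xf,g\}+\{f,Xg\}-(\operatorname{div}X)\{f,g\}$.

The coefficients $c_K^5,c_K^6$ are supported in $J$, and the others depend only on $r$. Each family is obtained by applying $|K|$ first order operators, one for each letter, to a fixed vector of Gevrey functions. On $J$ these operators have uniformly Gevrey coefficients in $(r,\alpha)$. For functions of $r$ we use the variable $z$ and the bound $|\partial_z^jT^{-h}|\leq(C\log T)^jj!^\sigma$; the zero order terms are of size $O(\log^2T)$. The usual majorant argument therefore bounds each coefficient with $|K|=j$ by $C(C\log^2T)^jj!^\sigma$. Since $\binom mjj!^\sigma\leq mN^{\sigma(j-1)}$ for $1\leq j\leq m\leq N$, each family $(c_K)$ satisfies
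\begin{equation}\label{coef}
\sum_{K\subset I,\ |K|=j}\|c_K\|_{L^\infty}\leq C|I|H^{j-1}\log^2T\leq H^j\qquad(1\leq j\leq|I|\leq N).
\end{equation}
The same bound holds for the families $X^KB$, $X^Kc$, $X^Kc'$ and $e^{t^b}X^KF$.

\begin{lemma}\label{prod}
Let $\phi=\G\rho$, $m\leq N$, and $n,i+j\leq n_0$. Then
\begin{gather}
\|\Delta X^I\phi\|_*\leq C(nR)^{|I|}\|\rho\|_{n,m}\qquad(|I|\leq m),\label{p1}\\
\|\{\phi,\tilde\rho\}\|_{i+j,m-2}\leq T^6\|\rho\|_{i,m}\|\tilde\rho\|_{j,m}.\label{p2}
\end{gather}
Furthermore, let $X$ be a letter and $S=nR$. If $\|X^kf\|\leq MS^k$ for $0\leq k\leq l$, where $1\leq l\leq N$, then
\begin{equation}\label{p3}
\|Xf\|\leq3S\|f\|+2^{1-l}SM.
\end{equation}
The last assertion also holds for the norm $\|\cdot\|_2$.
\end{lemma}

\begin{proof}
The letters are Lipschitz fields on $\bar D$, tangent to $\partial D$. By induction, \eqref{c1} and \eqref{e1} show that $X^I\phi\in H^1_0(D)$ and $\|\Delta X^I\phi\|_*<+\infty$; the origin is removable for $H^1$ functions. Let $y=\max_{|I|\leq m}(nR)^{-|I|}\|\Delta X^I\phi\|_*$. By \eqref{coef},
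\[
y\leq\|\rho\|_{n,m}+Cy\sum_{k\geq1}(H/R)^k,
\]
which proves \eqref{p1}.

By \eqref{e2}, \eqref{p1} and $\partial_z=T^hW$,
\[
\|\{X^{K'}\phi,X^{K''}\tilde\rho\}\|\leq CT(iR)^{|K'|+2}(jR)^{|K''|+1}\|\rho\|_{i,m}\|\tilde\rho\|_{j,m}.
\]
Summing in \eqref{c4} with the binomial formula and \eqref{coef} gives \eqref{p2}.

For both measures, the divergence of $X$ is $O(\log T)$. So the numbers $a_k=\|X^kf\|$ satisfy $a_k^2\leq a_{k-1}(a_{k+1}+Ca_k\log T)$. If $a_1>3Sa_0$, it follows that $a_{k+1}/a_k\geq3S-Ck\log T\geq2S$ for $k<l$. Then $a_1\leq(2S)^{1-l}a_l$, which proves \eqref{p3}.
\end{proof}

\subsection{The linearized equation}
We study the backward problem
\begin{equation}\label{lin}
\mathcal L\rho:=D_t\rho+P\rho+B\phi_\theta+\{\phi,w^a\}=G,\qquad\phi=\G\rho,\qquad\rho(T)=0,
\end{equation}
with $G$ piecewise continuous in time. The operator $D_t+P$ is a transport operator with smooth bounded coefficients on the cylinder. By \eqref{p1} and \eqref{e4}, the remaining terms are bounded operators on its Sobolev spaces of order $m\leq N$. So \eqref{lin} is well posed in these spaces. We prove a crude estimate for high derivatives, followed by a much better one for $\rho$ itself.

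\begin{lemma}\label{high}
The solution of \eqref{lin} satisfies $\sup_t\|\rho\|_{n,m}\leq e^{T^{3/2}}\sup_t\|G\|_{n,m}$.
\end{lemma}

\begin{proof}
Since $\nabla^2(u+\psi^a)$ is bounded, the $L^2$ estimate for the linearized velocity gives
\begin{equation}\label{vel}
\|\nabla\phi\|_2\leq e^{CT}\sup_t\|G\|.
\end{equation}
Let $S=nR$, $y=\|\rho\|_{n,m}$ and $|I|=k\leq m$. Apply $X^I$ to \eqref{lin}. The divergence of $P$ with respect to $dz\,d\theta$ is $O(t^{-2})$. The other terms are estimated as follows.

The $k$ first commutators with $D_t$ contribute at most $(A-1)kt^{-1}S^ky$, by their explicit form and the definition of $A$. By \eqref{c2}, \eqref{c3} and \eqref{coef}, the higher commutators with $D_t$ and all commutators with $P$ contribute $o(1)kt^{-1}S^ky$. By \eqref{e4} and \eqref{p1}, the terms $X^I(B\phi_\theta)$ and $X^I(c\phi_\theta)$ contribute $CS^ky$.

It remains to treat $X^I(c'Z\phi)$. On $J$ each letter has coefficients of size $O(T)$ in $C^1$. If $K\neq\emptyset$, we remove the two outermost letters from $X^KZ$ and apply the $H^2$ estimate and \eqref{p1}. This gives
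\[
\|X^KZ\phi\|_{L^2(J)}\leq CT^2S^{|K|-1}y.
\]
For $K=\emptyset$ we use $\|Z\phi\|_2\leq CT\|\nabla\phi\|_2$. Altogether,
\[
-\frac d{dt}\|X^I\rho\|\leq S^k\Big(\Big(\frac{Ak}t+\frac{CT^2}S+C\Big)y+CT\|\nabla\phi\|_2+\|G\|_{n,m}\Big).
\]
Since $S'/S=-A/t$, the term $Ak/t$ cancels when we differentiate $S^{-k}\|X^I\rho\|$ at a word realizing the maximum $y$. Thus, for almost every $t$,
\[
-y'\leq T^{1/2-5\delta}y+CT\|\nabla\phi\|_2+\|G\|_{n,m}.
\]
Gronwall's inequality and \eqref{vel} finish the proof.
\end{proof}

\begin{lemma}\label{low}
Let $\rho$ solve \eqref{lin}, and let $\Lambda=3T^{1.51}$. Suppose that, for a constant $g$ and all $t$,
\[
\|G\|\leq g,\qquad\|Z\phi\|_2\leq\Lambda\|\phi\|_2+g.
\]
Then $\sup_t\|\rho\|\leq e^{2T^{19/20}}g$.
\end{lemma}

\begin{proof}
Put $\nu=T^{-1/20}$, $x=\sup_te^{-\nu(T-t)}\|\rho\|$ and $y=\sup_te^{-\nu(T-t)}\|\phi\|_2$. By \eqref{br}, \eqref{e4} and Young's inequality,
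\[
-\frac d{dt}\|\rho\|\leq\frac\nu2\|\rho\|+C\Lambda\|\phi\|_2+Cg.
\]
Therefore
\begin{equation}\label{x}
x\leq C\nu^{-1}(\Lambda y+g).
\end{equation}

We estimate $y$ by duality. Fix $t$, and solve
\[
D_\tau\zeta+\G(B\zeta_\theta)=0\quad(\tau\geq t),\qquad\zeta(t)=\G\bar\phi(t),
\]
in $H^2\cap H^1_0$. Since $\G\partial_\theta$ is skew-adjoint and $B\leq0$, the quantity $\int_D|B||\zeta_\theta|^2$ is conserved. Hence $\|\G(B\zeta_\theta)\|_{H^2}\leq C\|\phi(t)\|_2$. Transport by $\Omega\partial_\theta$ has norm $O((1+\tau-t)^2)$ on $H^2$, so that
\[
\|\zeta(\tau)\|_{H^2}\leq C(1+\tau-t)^3\|\phi(t)\|_2.
\]
Now $\int_D\rho(t)\zeta(t)=\|\phi(t)\|_2^2$, and
\[
\frac d{d\tau}\int_D\rho\zeta=\int_D\big(G-\{\psi^a,\rho\}-\{\phi,w^a\}\big)\zeta.
\]
The sum of the two brackets is $\operatorname{curl}\operatorname{div}(v\otimes v^a+v^a\otimes v)$, where $v=\nabla^\perp\phi$ and $v^a=\nabla^\perp\psi^a$. The field $v^a$ is supported in $J$ and is $O(1/\tau)$. Two integrations by parts give
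\[
\|\phi(t)\|_2\leq C\int_t^T(1+\tau-t)^3\big(\tau^{-1}\|\nabla\phi(\tau)\|_2+g\big)d\tau.
\]
As $\|\nabla\phi\|_2^2\leq\|\phi\|_2\|\rho\|$, we get $y\leq C\nu^{-4}(T^{\delta-1}\sqrt{xy}+g)$, and then
\[
y\leq C\nu^{-8}T^{2\delta-2}x+C\nu^{-4}g.
\]
Insert this in \eqref{x}. Because $\nu^{-9}\Lambda T^{2\delta-2}=3T^{2\delta-0.04}\to0$, we obtain $x\leq T^2g$.
\end{proof}

\subsection{Reducing the error}

\begin{proposition}\label{corr}
For all large $T$ there is a real function $\rho^T$ on $[T^{1-\delta},T]\times D$ such that
\begin{gather}
\|\rho^T\|_{L^\infty}+\|\nabla^2\G\rho^T\|_{L^\infty}\leq e^{-\sqrt T},\qquad\|\mathcal N(w^a+\rho^T)\|\leq e^{-T},\label{k1}\\
\|\rho^T-\rho^{T/2}\|\leq3e^{-T^b/4}\qquad\text{for }T^{1-\delta}\leq t\leq T/2.\label{k2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\lambda\in\mathbb C$ with $|\lambda|\leq e^{T^b/4}$. For $1\leq n\leq n_0$, let $\rho_n$ solve \eqref{lin} with source
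\[
G_1=-(1_{\{t\leq T/2\}}+\lambda1_{\{t>T/2\}})F,\qquad G_n=-\sum_{i+j=n}\{\G\rho_i,\rho_j\}\quad(n\geq2).
\]
Each $\rho_n$ is a polynomial in $\lambda$, and all the following bounds are uniform in $\lambda$ and $t$. By \eqref{gev} and \eqref{coef}, $\|G_1\|_{1,N}\leq C\exp(-T^{1-3\delta/2})$. Lemma \ref{high} and \eqref{p2} give, by induction,
\begin{equation}\label{hi}
\|\rho_n\|_{n,N-2n}\leq\exp\big(2(2n-1)T^{3/2}\big).
\end{equation}
We will apply \eqref{p3} with $l\geq N/2$, using \eqref{hi} and \eqref{p1}. Its last term is then at most
\begin{equation}\label{floor}
T^C2^{-N/2}\exp(4n_0T^{3/2})\leq\exp(-T^{3/2}).
\end{equation}

Put $\epsilon=\exp(-T^{1-2\delta})$ and $\Theta=\exp(3T^{19/20})$. We claim that
\begin{equation}\label{lo}
\|X^k\rho_n\|\leq\epsilon^n/\Theta\qquad\text{for every letter }X\text{ and }k=0,1,2.
\end{equation}
Let $g=T^2\epsilon^n/\Theta^2$, which exceeds the right side of \eqref{floor}. We have $\|G_n\|\leq g$: this is clear for $n=1$, and for $n\geq2$ it follows from \eqref{e2} and \eqref{lo} for smaller indices. By \eqref{p3} and \eqref{floor},
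\[
\|Z\G\rho_n\|_2\leq3T^{1.51}\|\G\rho_n\|_2+g.
\]
So Lemma \ref{low} gives $\|\rho_n\|\leq e^{2T^{19/20}}g$. Applying \eqref{p3} to $\rho_n$ and then to $X\rho_n$ costs at most a factor $T^4$. This proves \eqref{lo}.

Define $\rho^T=\sum_{n\leq n_0}\rho_n|_{\lambda=1}$. The first bound in \eqref{k1} follows from \eqref{lo} and \eqref{e3}, since $\partial_z=T^hW$. For the second, note that at $\lambda=1$
\[
\mathcal N(w^a+\rho^T)=\sum_{i,j\leq n_0,\ i+j>n_0}\{\G\rho_i,\rho_j\}.
\]
By \eqref{e2} and \eqref{lo}, this has norm at most $T^2\epsilon^{n_0}\leq e^{-T}$.

Finally, $\|\sum_n\rho_n\|\leq1$ on the whole disk $|\lambda|\leq e^{T^b/4}$. By Schwarz's lemma, the values of this sum at $\lambda=0$ and $\lambda=1$ differ by at most $2e^{-T^b/4}$. For $\lambda=0$, the functions $\rho_n$ vanish on $[T/2,T]$. By uniqueness they agree, for $t\leq T/2$, with the terms of $\rho^{T/2}$, as long as $n\leq\lceil(T/2)^{3\delta}\rceil$. By \eqref{lo}, the remaining terms have total norm at most $e^{-T}$. This proves \eqref{k2}.
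\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $T_j=2^j$ and $t_j=T_j^{1-\delta}$. For large $j$ we have $t_{j+1}\leq T_j$, and we define
\[
\bar\omega=\tilde\omega+w^a+\rho^{T_j}\qquad\text{on }[t_j,t_{j+1}).
\]
By Lemma \ref{formal} and Proposition \ref{corr}, the velocity $\nabla^\perp\G\bar\omega$ is Lipschitz in $x$, uniformly in $t$. Moreover, for large $t$,
\begin{equation}\label{bar}
\|\bar\omega(t)-\tilde\omega\|_{L^\infty}\leq\eta,\qquad\|\bar\omega(t)-\tilde\omega\|_E=\frac{c_0+o(1)}t.
\end{equation}
On $(t_j,t_{j+1})$ the function $\bar\omega$ solves \eqref{ve} up to an error of $L^2$ norm at most $e^{-T_j}$. Its jump at $t_j$ has $L^2$ norm at most $3e^{-T_j^b/4}$.

Let $\varpi^n$ be the Yudovich solution with $\varpi^n(t_n)=\bar\omega(t_n)$. The $L^2$ estimate for the difference of the two velocities uses only the Lipschitz bound for $\nabla^\perp\G\bar\omega$. It gives
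\[
\Big|\frac d{dt}\|\varpi^n-\bar\omega\|_E\Big|\leq C\|\varpi^n-\bar\omega\|_E+Ce^{-T_j}\qquad\text{on }(t_j,t_{j+1}).
\]
Integrating backwards and adding the jumps, we find for $n>k$ and large $k$ that
\[
\|\varpi^n(t_k)-\bar\omega(t_k)\|_E\leq C\sum_{j\geq k}e^{Ct_j}e^{-T_j^b/4}\leq e^{-t_k}.
\]
The last inequality holds because $T_j^b=t_j^{b/(1-\delta)}$ and $b>1-\delta$. Fix $k$ large. By \eqref{bar}, for all $n>k$,
\[
\frac{c_0}{2t_k}\leq\|\varpi^n(t_k)-\tilde\omega\|_E\leq\frac{2c_0}{t_k}\leq\|\tilde\omega\|_E.
\]
Hence $\varpi^n(t_k)$ is at distance at least $\varepsilon_0=c_0/(2t_k)$ from both $\tilde\omega$ and $-\tilde\omega$.

Now set $\omega^n(t,x_1,x_2)=\varpi^n(t_n-t,x_1,-x_2)$ and $\tau_n=t_n-t_k$. The function $\omega^n$ solves \eqref{ve}, and the reflection leaves $\tilde\omega$ unchanged. By \eqref{bar}, its initial datum has the two required properties. The theorem follows.
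\end{proof}

\begin{thebibliography}{99}
\bibitem{A} V. I. Arnol'd, On an a priori estimate in the theory of hydrodynamical stability, \emph{Amer. Math. Soc. Transl.} 79 (1969), 267--269.
\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, Uniqueness of positive solutions of the planar Lane-Emden equation on bounded convex domains, arXiv:2612.01713.
\bibitem{BM} J. Bedrossian and N. Masmoudi, Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations, \emph{Publ. Math. IH\'ES} 122 (2015), 195--300.
\bibitem{B} G. R. Burton, Global nonlinear stability for steady ideal fluid flow in bounded planar domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 149--163.
\bibitem{CM} E. Caglioti and C. Maffei, Time asymptotics for solutions of Vlasov-Poisson equation in a circle, \emph{J. Stat. Phys.} 92 (1998), 301--323.
\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, Uniqueness of positive solutions of the Lane-Emden equation in smooth convex planar domains, arXiv:2611.39692.
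\bibitem{Da} E. N. Dancer, Real analyticity and non-degeneracy, \emph{Math. Ann.} 325 (2003), 369--392.
\bibitem{DGIP} F. De Marchis, M. Grossi, I. Ianni and F. Pacella, Morse index and uniqueness of positive solutions of the Lane-Emden problem in planar domains, \emph{J. Math. Pures Appl.} 128 (2019), 339--378; arXiv:1804.03499.
\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 1067--1091.
\bibitem{HW} P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953), 449--476.
\bibitem{IJ1} A. Ionescu and H. Jia, Axi-symmetrization near point vortex solutions for the 2D Euler equation, arXiv:1904.09170.
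\bibitem{IJ2} A. Ionescu and H. Jia, Nonlinear inviscid damping near monotonic shear flows, arXiv:2001.03087.
\bibitem{LCS} C.-S. Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$, \emph{Manuscripta Math.} 84 (1994), 13--19.
\bibitem{LZ} Z. Lin, Some stability and instability criteria for ideal plane flows, \emph{Comm. Math. Phys.} 246 (2004), 87--112.
\bibitem{MZ} N. Masmoudi and W. Zhao, Nonlinear inviscid damping for a class of monotone shear flows in finite channel, arXiv:2001.08564.
\bibitem{RW} X. Ren and J. Wei, On a two-dimensional elliptic problem with large exponent in nonlinearity, \emph{Trans. Amer. Math. Soc.} 343 (1994), 749--763.
\bibitem{S} A. Shnirelman, On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid, arXiv:math/0003233.
\bibitem{W} G. Wang, Stability of 2D steady Euler flows related to least energy solutions of the Lane-Emden equation, arXiv:2104.12406.
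\bibitem{WZ} G. Wang and B. Zuo, Stability of sinusoidal Euler flows on a flat two-torus, \emph{Calc. Var. Partial Differential Equations} 62 (2023).
\bibitem{WZZ} D. Wei, Z. Zhang and H. Zhu, Linear inviscid damping for the $\beta$-plane equation, \emph{Comm. Math. Phys.} 375 (2020), 127--174.
\bibitem{Y} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.
\end{thebibliography}

\end{document}
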